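\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{hyperref}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Optimal Small Bases and Universal Sets in Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A set $B$ is a basis for a subset $A$ of a group if $A\subseteq BB$. Answering a question of Erd\H{o}s and Newman, Alon, Bukh and Sudakov (2009) showed that in solvable and symmetric groups of large order $n$, any $\sqrt n$ elements have a basis of size $50\sqrt n\log\log n/\log n$. They suggested that this holds in every finite group.

We prove that it does, and we determine the asymptotics. In every group of order $n$, the worst set of $\sqrt n$ elements needs a basis of size $(4+o(1))\sqrt n\log\log n/\log n$.

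The same authors asked whether every group of order $n$ has a set of $O(n^{1-1/k})$ elements that contains a translate of every $k$-element set, and whether the constant can be independent of $k$. An absolute constant for all $n$ and $k$ was known for cyclic groups. We obtain one for every group without a large unitary, orthogonal or exceptional composition factor. For groups with such a factor this second question remains open.

Both proofs refine a composition series using the Classification of Finite Simple Groups (CFSG).
\end{abstract}

\section{Introduction}

A \emph{basis} for a subset $A$ of a group $G$ is a set $B\subseteq G$ such that each element of $A$ is a product of two elements of $B$. Let $b(G,m)$ be the least $b$ such that every set of at most $m$ elements of $G$ has a basis of size at most $b$. The set $A\cup\{1\}$ is a basis for $A$, and a group of order $n$ has a basis of size $O(\sqrt n)$ for all its elements \cite{FKL,KL92}. The two resulting bounds meet at $m=\sqrt n$.

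Erd\H{o}s and Newman \cite{EN} studied this borderline case for subsets of $\{1,\dots,n\}$. A counting argument shows that some sets of size $\sqrt n$ need a basis of size $\Omega(\sqrt n\log\log n/\log n)$, and they asked whether $o(\sqrt n)$ is always enough. Alon, Bukh and Sudakov \cite{ABS} answered this positively. They say that a group of large order $n$ satisfies the \emph{EN-condition} if
\[ b(G,\sqrt n)\le 50\,\frac{\sqrt n\log\log n}{\log n}. \]
They verified the condition for symmetric and alternating groups and for groups with a solvable subgroup of order at least $\sqrt n\log^2n$. They suggested that every finite group satisfies it.

In this paper we confirm this. Theorem~\ref{thm-bases} shows that, uniformly over all groups of order $n$,
\[ b(G,\sqrt n)=(4+o(1))\,\frac{\sqrt n\log\log n}{\log n}, \]
and it also gives the asymptotics for sizes $m$ near $\sqrt n$. To our knowledge the constant is new even for cyclic groups.

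The tool of \cite{ABS} is a \emph{$k$-universal set}, that is, a set containing a left translate of every set of at most $k$ elements. Let $u_k(G)$ be the least size of such a set. Counting gives $u_k(G)\ge n^{1-1/k}$, and a random set gives $u_k(G)\le 36\,n^{1-1/k}\log^{1/k}n$. Alon, Bukh and Sudakov asked whether $u_k(G)\le c(k)n^{1-1/k}$ for all groups, and if so whether $c(k)$ is bounded. They obtained $c(k)=72$ for cyclic groups, $8^{k-1}k$ for abelian groups and $(3k+1)!$ for symmetric groups.

Theorem~\ref{thm-universal} gives $u_k(G)\le Cn^{1-1/k}$ with an absolute constant $C$, unless $G$ has a large composition factor of unitary, orthogonal or exceptional type. This covers all $k$ for all solvable, symmetric, general linear and symplectic groups. For an arbitrary group we replace $\log n$ in the random bound by $\log q$, where $q$ is the largest field size of a factor of those three types.

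Our method comes from the linear space data structure for groups of Das, Kumar, Sharma and Thakkar \cite{DKST}. They locate the composition factor at which the order passes $\sqrt n$. They cross it with one of two extension theorems, one for a cyclic quotient and one for a subgroup of small index. If the factor is nonabelian, they first insert subgroups supplied by CFSG, such as a Borel subgroup. This plan gives us the structured sets of size nearly $\sqrt n$ that the sharp constant requires.

For universal sets we must cut the group into $k$ equal parts on a logarithmic scale, which needs two more extension theorems. One crosses the stabilizer of a vector, a step that is neither cyclic nor small. The other uses an abelian quotient to merge the $k$ parts without losing a factor $k$. The solvable case does not depend on CFSG.

\emph{Related work}: The case $k=2$ was solved for all groups by Finkelstein, Kleitman and Leighton \cite{FKL} and by Kozma and Lev \cite{KL92}, who already used large subgroups obtained from CFSG. Universal tuples, their construction in cyclic groups, and the reduction to a subgroup of small index are from \cite{ABS}. So is the passage from universal sets to bases, which we sharpen. The Frattini argument in Theorem~\ref{thm-medium} is in the spirit of Pyber's construction of large subgroups \cite{Pyber}. Shkredov \cite{Shk} studies additive properties of universal sets in abelian groups.

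\emph{Remark}: We settle the problem on the EN-condition completely, but not the question on universal sets. For fixed $k$, the groups we do not cover have a unitary, orthogonal or exceptional composition factor of rank $O(k)$ over a field of size $n^{\Omega(1/k^2)}$. The groups $\mathrm{PSU}_3(p)$ with $p$ large are examples.

\section{Preliminary}

All groups are finite, and they act on vectors from the right. Logarithms are natural unless a base is shown, and $[t]=\{1,\dots,t\}$. The \emph{density} of a subset $X$ of a group $G$ is $\mu(X)=|X|/|G|$. A set $Y$ is \emph{non-doubling} if $|YY|\le3|Y|$. We use two known results.

\begin{theorem}[{\cite[Theorem 1.2]{ABS}}]\label{thm-random}
Let $Y\subseteq G$ be non-doubling, $|Y|>1$ and $k\ge2$. There is a set $U\subseteq G$ of size at most $36|Y|^{1-1/k}\log^{1/k}|Y|$ that contains a left translate of every subset of $Y$ with at most $k$ elements.
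\end{theorem}

\begin{theorem}[\cite{Pyber}]\label{thm-pyber}
There is a constant $c_0>0$ such that every group of order $n$ has an abelian subgroup of order at least $\exp(c_0\sqrt{\log n})$.
\end{theorem}

\begin{definition}
A \emph{step} is a pair $(G,H)$ with $H\le G$. Let $X_1,\dots,X_t\subseteq G$ be unions of right cosets of $H$. The tuple $(X_1,\dots,X_t)$ is \emph{universal} for $(G,H)$ if for all $w_1,\dots,w_t\in G$ there is $g\in G$ with $gw_i\in X_i$ for every $i$.
\end{definition}

\begin{definition}
\emph{Shares} for $(G,H)$ are real numbers $s_1,\dots,s_t\ge1$ whose product is at most $[G:H]$. The step is \emph{$\lambda$-divisible} if for every $t$ and all shares there is a universal tuple with $\mu(X_i)\le\lambda/s_i$ for every $i$.
\end{definition}

When $H=1$ we apply these terms to the group $G$. The union of a universal $k$-tuple for $G$ is a $k$-universal set. Universal tuples pull back along surjective homomorphisms with the same densities.

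An entry $X_i=G$ imposes no condition, so a position $i$ with $s_i\le\lambda$ may be \emph{discarded}. The tuple with $X_i=H$ and all other entries equal to $G$ is universal, and $\mu(X_i)=1/[G:H]$. When we use it we say that the step is \emph{given to position $i$}.

\begin{definition}
A simple group is \emph{flexible} if it is isomorphic to a cyclic, alternating or sporadic group, the Tits group, some $\mathrm{PSL}_m(q)$ or some $\mathrm{PSp}_m(q)$. Otherwise it is \emph{rigid}. The \emph{width} $\wid(S)$ of a simple group $S$ is
\begin{itemize}
\item $1$, if $S$ is flexible;
\item $\min(|S|,|V|)$, if $S$ is a rigid unitary or orthogonal group with natural module $V$;
\item $|S|$, if $S$ is a rigid exceptional group of Lie type.
\end{itemize}
The width $\wid(G)$ of a group is the largest width of a composition factor, with $\wid(1)=1$.
\end{definition}

\section{Extension Theorems}

This section builds universal tuples for a group from universal tuples for the steps of a subgroup chain. Given a step $(G,H)$, fix a right transversal $R$ of $H$ in $G$. For $Y\subseteq H$ and a union $X$ of right cosets of $H$, put $Y*X=Y(X\cap R)$. Then $\mu(Y*X)=\mu(Y)\mu(X)$, where $\mu(Y)$ is the density in $H$.

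\begin{theorem}\label{thm-compose}
If $(X_i)_{i\in[t]}$ is universal for $(G,H)$ and $(Y_i)_{i\in[t]}$ is universal for $(H,H')$, then $(Y_i*X_i)_{i\in[t]}$ is universal for $(G,H')$.
\end{theorem}
\begin{proof}
Choose $g$ with $gw_i\in X_i$ for all $i$, and write $gw_i=h_ir_i$ with $h_i\in H$ and $r_i\in X_i\cap R$. Choose $h\in H$ with $hh_i\in Y_i$ for all $i$. Then $hgw_i\in Y_i*X_i$. \qed
\end{proof}

The next theorem is a variant of \cite[Theorem 2.1]{ABS}.

\begin{theorem}\label{thm-cyclic}
Every cyclic group is $6$-divisible.
\end{theorem}
\begin{proof}
View $\Z/a\Z$ inside the circle $\mathbb R/a\Z$. After discarding positions we have $s_i\ge2$. Put $\ell_0=a$ and $\ell_i=\ell_{i-1}/s_i\ge1$. Place $\lceil2a/\ell_{i-1}\rceil$ equally spaced closed arcs of length $\ell_i$ on the circle, and let $X_i$ be the set of integer points in them. Then $|X_i|\le(3a/\ell_{i-1})(2\ell_i)=6a/s_i$.

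Every closed arc of length $\ell_{i-1}$ contains one of these arcs. So, given $w_1,\dots,w_t$, we can choose nested arcs $I_1\supseteq\dots\supseteq I_t$ such that $I_i+w_i$ is one of the arcs defining $X_i$. The arc $I_t$ contains an integer $g$, and $g+w_i\in X_i$ for all $i$. \qed
\end{proof}

Let $\hat G\le\mathrm{GL}(V)$ be transitive on the nonzero vectors of a finite vector space $V$. Let $\hat H$ be the stabilizer of a vector $x_0\ne0$, and let $Z\le\hat G$ be a group of $d$ scalars. We call $(\hat G/Z,\hat HZ/Z)$, and any pullback of it, a \emph{linear step with parameter $d$}. Such a step is divided by Dirichlet's box principle.

\begin{theorem}\label{thm-linear}
For a linear step of index $a$ with parameter $d$, there are sets $X(s)$, $1\le s\le a$, such that $\mu(X(s))\le6d/s$ and $(X(s_1),\dots,X(s_t))$ is universal for all shares $s_1,\dots,s_t$.
\end{theorem}
\begin{proof}
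Identify $V$ with $\F_p^f$, and note that $a<|V|$. Given $s$, choose $e<f$ with $p^e\le s<p^{e+1}$, and put $u=\lfloor s/p^e\rfloor$. Split $\F_p$ into $u$ intervals of length at most $\lceil p/u\rceil$. Partition $V$ into $up^e\le s$ cells according to the first $e$ coordinates and the interval containing the next one. Let $D(s)$ be the set of differences of two vectors from a common cell. Then
\[ \frac{|D(s)|}{|V|}\le\frac{2\lceil p/u\rceil-1}{p^{e+1}}\le\frac{3}{up^e}\le\frac6s. \]
The set $\hat X(s)=\{g\in\hat G:x_0g\in D(s)\}$ has density $(|D(s)|-1)/(|V|-1)\le6/s$. Its image $X(s)$ in $\hat G/Z$ has density at most $6d/s$.

Let $w_1,\dots,w_t\in\hat G$. Since $\prod s_i<|V|$, there are vectors $y\ne y'$ such that, for every $i$, the vectors $yw_i$ and $y'w_i$ share a cell of the partition for $s_i$. Choose $g\in\hat G$ with $x_0g=y-y'$. Then $x_0gw_i\in D(s_i)$, so $gw_i\in\hat X(s_i)$. \qed
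\end{proof}

Losses do not accumulate along a chain, because each position has to split at most two steps with other positions.

\begin{theorem}\label{thm-allocate}
Let $\lambda,\rho\ge1$, and consider a list of steps of indices $a_1,\dots,a_r$, some of which are marked. Suppose that the marked steps are $\lambda$-divisible, that the product of their indices is at least $\rho^t$, and that every unmarked step has index at most $\rho$. Let $s_1,\dots,s_t\ge1$ with $\prod s_i\le\prod a_j$. Then each step $j$ has a universal tuple $(X_{1j},\dots,X_{tj})$ such that $\prod_j\mu(X_{ij})\le\lambda^2/s_i$ for all $i$.
\end{theorem}
\begin{proof}
Increase $s_1$ so that $\prod s_i=\prod a_j$. Treat the unmarked steps one at a time. When we reach step $j$, the product of the current shares is at least $\rho^t$, so some $s_i\ge\rho\ge a_j$. Give the step to position $i$ and divide $s_i$ by $a_j$.

The remaining shares have the same product $P$ as the marked indices. Partition $[0,\log P]$ into intervals $I_i$ of length $\log s_i$, and also into intervals $J_j$ of length $\log a_j$, for $j$ marked. Put $s_{ij}=\exp|I_i\cap J_j|$. If $J_j$ lies in some $I_i$, give step $j$ to position $i$. Otherwise apply divisibility to the shares $s_{ij}>1$ and discard the other positions. Position $i$ loses a factor $\lambda$ only when $J_j$ overlaps $I_i$ without lying in it. This happens for at most two $j$. \qed
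\end{proof}

With $\rho=1$ and Theorem~\ref{thm-compose}, we see that a chain of $\lambda$-divisible steps is $\lambda^2$-divisible.

\begin{definition}
A simple group $S$ is \emph{$(\lambda,\rho)$-tame} if it has a subgroup chain from $S$ to $1$ with the following properties. Some steps are marked and are $\lambda$-divisible, the product of their indices is at least $|S|^{1/3}$, and the other steps have index at most $\rho$. A group is $(\lambda,\rho)$-tame if all its composition factors are.
\end{definition}

A tame group has a chain with these properties itself, obtained by refining a composition series. Taking all shares equal to $n^{1/k}$ gives the following.

\begin{corollary}\label{cor-tame}
If $G$ is $(\lambda,\rho)$-tame of order $n\ge\rho^{3k}$, then $u_k(G)\le\lambda^2k\,n^{1-1/k}$.
\end{corollary}

The factor $k$ comes from taking the union of $k$ sets. The union allows all $k!$ ways of matching elements to positions, and so far we have used only one. The next lemma uses the others.

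\begin{lemma}\label{lem-label}
Let $v$ be sufficiently large, and let $A$ be a group of order $a$ with $v^{v^2}\le a\le\exp(2^v)$. There are sets $F_1,\dots,F_v\subseteq A$ with $\sum\mu(F_i)\le156\,a^{-1/v}$ such that for all $z_1,\dots,z_v\in A$ there are $g\in A$ and a permutation $\pi$ with $gz_i\in F_{\pi(i)}$ for every $i$.
\end{lemma}
\begin{proof}
Put $\theta=e(2v^3\log a/a)^{1/v}$, so that $\theta\le6a^{-1/v}\le1$. Independently for each element of $A$, assign each label in $[v]$ with probability $\theta/v$, and no label with probability $1-\theta$.

A $v$-element set has at least $a/v^2$ pairwise disjoint left translates. Each of them receives all $v$ labels with probability $v!(\theta/v)^v\ge(\theta/e)^v$. The probability that none does is at most $a^{-2v}$, and there are at most $a^v$ such sets. By Markov's inequality, there is therefore a labelling in which at most $2\theta a$ elements are labelled and every $v$-element set has a translate carrying all labels.

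By Theorem~\ref{thm-random}, $A$ has a $(v-1)$-universal set $W$ of density at most $144a^{-1/(v-1)}\le144a^{-1/v}/v$. Let $F_i$ consist of $W$ and the elements labelled $i$. The labels handle distinct $z_1,\dots,z_v$, and $W$ handles tuples with a repetition. \qed
\end{proof}

\begin{theorem}\label{thm-merge}
Let $k$ be sufficiently large, $K=k^{k^2}$, $v\ge k/5$, $f+v\le k$ and $\lambda\ge6$. Let $L$ be a $(\lambda,\rho)$-tame group of order at least $K^2\rho^{3k}$ that has an abelian quotient of order at least $K$. Let $s_1,\dots,s_f\ge1$ and $\sigma\ge K^2$ satisfy $\sigma^vs_1\cdots s_f\le|L|$. Then $L$ has a universal tuple $(Y_1,\dots,Y_f,U,\dots,U)$, with $v$ copies of $U$, such that $\mu(Y_i)\le4\lambda^2/s_i$ and $\mu(U)\le624\lambda^2/\sigma$.
\end{theorem}
\begin{proof}
An abelian group of order at least $K$ has a quotient of order in $[K,K^2]$ or a quotient of prime order $p>K$. Choose $H\trianglelefteq L$ such that $L/H$ is of one of these two kinds. In the first case put $\tilde A=L/H$ and $E=1$. In the second case put $M=K\lceil p/K\rceil\le2p$ and $\tilde A=\Z/M\Z$, and let $E$ be its subgroup of index $K$. In both cases $A=\tilde A/E$ has order in $[K,K^2]$, and $|E||H|\ge|L|/|A|$.

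The normal subgroup $H$ is tame. Apply Theorem~\ref{thm-allocate} to the steps of its chain together with the marked step $(E,1)$. Use the shares $s_1,\dots,s_f$, and $s_i=\sigma|A|^{-1/v}$ for $f<i\le f+v$. The marked indices have product at least $(|L|/K^2)^{1/3}\ge\rho^k$, as required. We obtain universal tuples $(P_i)$ for $E$ and $(Q_i)$ for $H$ with $\mu(P_i)\mu(Q_i)\le\lambda^2/s_i$.

Since $k$ is large, Lemma~\ref{lem-label} applies to $A$. Let $F_{f+1},\dots,F_{f+v}$ be the preimages in $\tilde A$ of its sets, and put $F_i=\tilde A$ for $i\le f$. Call a tuple $(X_i)$ \emph{good} if for all $(z_i)$ there are $g$ and a permutation $\pi$ fixing $1,\dots,f$ such that $gz_i\in X_{\pi(i)}$ for every $i$. The tuple $(F_i)$ is good. A permutation of a universal tuple is universal, so the proof of Theorem~\ref{thm-compose} shows that $(P_i*F_i)$ is good for $\tilde A$.

In the first case put $W_i=P_i*F_i$. In the second case put
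\[ W_i=\{x\bmod p:\ 0\le x<2M,\ x\bmod M\in P_i*F_i\}. \]
This multiplies the density by at most $4$. The tuple $(W_i)$ is good for $\Z/p\Z$, because integers $z_i\in[0,p)$ and $g\in[0,M)$ satisfy $0\le g+z_i<2M$.

Pull the sets $W_i$ back to $L$ and put $Y_i=Q_i*W_i$. As before, $(Y_i)$ is good for $L$, and $\mu(Y_i)\le4\lambda^2\mu(F_i)/s_i$. The set $U=\bigcup_{i>f}Y_i$ has density at most $4\lambda^2|A|^{1/v}\sigma^{-1}\cdot156|A|^{-1/v}$, and the resulting tuple is universal. \qed
\end{proof}

\section{Small Bases for Finite Groups}

The number of elements that one translate of a universal set can absorb depends on the size of an available non-doubling set. For the sharp constant we need one of size $n^{1/2-o(1)}$.

\subsection{Non-doubling Sets of Medium Size}

The following lemma is proved in Section~\ref{sec-simple}.

\begin{lemma}\label{lem-borel}
For every $\eta>0$ there is $\rho_0$ with the following property. If $S$ is a simple group of Lie type in characteristic $p$ with $|S|>\rho_0$, then the normalizer $B$ of a Sylow $p$-subgroup is solvable and $|B|\ge|S|^{1/2-\eta}$.
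\end{lemma}

\begin{theorem}\label{thm-medium}
Let $0<\eta<1/2$. Every group $G$ of sufficiently large order $n$ contains a non-doubling set $Y$ with $n^{1/2-\eta}\le|Y|\le\sqrt n$.
\end{theorem}
\begin{proof}
Take $\rho_0$ from Lemma~\ref{lem-borel} for $\eta/2$, and enlarge it beyond the orders of the sporadic groups and the Tits group. Call a simple group \emph{allowed} if it is cyclic, alternating or of order at most $\rho_0$. We show by induction that every group $G$ has a subgroup $M$ of order at least $|G|^{1/2-\eta/2}$ whose composition factors are allowed.

Let $N\cong S^r$ be a minimal normal subgroup, with $S$ simple, and let $\bar M\le G/N$ be given by induction. If $S$ is allowed, take the preimage of $\bar M$. Otherwise, by CFSG, $S$ is of Lie type in some characteristic $p$. Let $P$ be a Sylow $p$-subgroup of $N$. By the Frattini argument, $N_G(P)$ maps onto $G/N$, and the kernel is $N_N(P)\cong B^r$. Take the preimage of $\bar M$ in $N_G(P)$. It has order $|B|^r|\bar M|$, and Lemma~\ref{lem-borel} completes the induction.

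Refine a composition series of $M$ by point stabilizers in each alternating factor. Every step is then normal with cyclic quotient, or has index at most $D=\max(\rho_0,\log_2n)$. Put $x=n^{1/2-\eta}$ and choose the step $(M_1,M_2)$ with $|M_2|<x\le|M_1|$.

\emph{Case 1}: $[M_1:M_2]\le D$. Take $Y=M_1$, so that $x\le|Y|\le Dx$.

\emph{Case 2}: $M_1/M_2$ is cyclic, generated by $\gamma M_2$. As in \cite{ABS}, let $Y$ be the union of the cosets $\gamma^jM_2$ for $0\le j<\lceil x/|M_2|\rceil$. Then $x\le|Y|\le2x$ and $|YY|\le2|Y|$.

In both cases $|Y|\le\sqrt n$ for large $n$. \qed
\end{proof}

\subsection{The Size of a Basis}

\begin{theorem}\label{thm-bases}
Fix $\varepsilon>0$, and let $m=m(n)$ be an integer with $n^{1/2-o(1)}\le m\le\sqrt n(\log n)^{1-\varepsilon}$. Uniformly over all groups $G$ of order $n$,
\[ b(G,m)=(2+o(1))\,\frac{m}{\log n}\,\log\frac{n\log^2n}{m^2}. \]
In particular $b(G,\sqrt n)=(4+o(1))\sqrt n\log\log n/\log n$, and every sufficiently large group satisfies the EN-condition.
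\end{theorem}
\begin{proof}
Put $\ell=\log n$, $\Lambda=\log(n\ell^2/m^2)$ and $\beta=2m\Lambda/\ell$. Then
\[ 2\varepsilon\log\ell\le\Lambda=o(\ell),\qquad \frac n{\beta^2}=\frac{e^\Lambda}{4\Lambda^2},\qquad \beta=n^{1/2-o(1)}=o(\sqrt n). \]
Fix $0<\eta<1/8$.

\emph{Lower bound.} This is the counting argument of \cite{EN}. Put $b=\lfloor(1-\eta)\beta\rfloor$. For a fixed set $B$ of size $b$, a uniformly random $m$-element set lies in $BB$ with probability at most $(b^2/n)^m$. So it has a basis of size at most $b$ with probability at most
\[ \exp\Bigl(b\log\frac{en}b-m\log\frac n{b^2}\Bigr)\le\exp\bigl((1-\eta+o(1))m\Lambda-(1-o(1))m\Lambda\bigr)<1. \]

\emph{Upper bound.} Let $|A|\le m$, and take $Y$ from Theorem~\ref{thm-medium}. Put $k=\lfloor(1-4\eta)\ell/(2\Lambda)\rfloor$, which tends to infinity. Then $|Y|^{1/k}\ge e^{(1+2\eta)\Lambda}$ and $36\ell^{1/k}=e^{o(\Lambda)}$. By Theorem~\ref{thm-random}, there is a set $U$ with $|U|\le|Y|e^{-(1+\eta)\Lambda}$ that contains a left translate of any $k$ or fewer elements of $Y$.

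Put $x=n\Lambda^2/\beta=\beta e^\Lambda/4$, so that $|Y|\le x\le n/2$. If a set has fewer than $n/2$ elements, a random right translate of $Y$ has on average at least $|Y|/2$ elements outside it. A greedy choice therefore gives $T\subseteq G$ with $|YT|\ge x$ and $|T|\le3x/|Y|$. Thus
\[ |UT|\le3xe^{-(1+\eta)\Lambda}=\tfrac34\beta e^{-\eta\Lambda}=o(\beta). \]

Let $R$ consist of $\lceil2(n/x)\log\ell\rceil=o(\beta)$ independent uniformly random elements of $G$. A given element lies outside $RYT$ with probability at most $\ell^{-2}$. Fix $R$ so that $A_0=A\setminus RYT$ has at most $m/\ell^2=o(\beta)$ elements.

Assign each element of $A\setminus A_0$ to some $r\in R$ such that it lies in $rYT$. Split the elements assigned to each $r$ into blocks of size at most $k$, using at most $m/k+|R|$ blocks in total. Write the elements of one block as $ry_it_i$, and choose $g$ with $gy_i\in U$ for all $i$. Then $ry_it_i=(rg^{-1})(gy_it_i)\in rg^{-1}UT$.

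Hence $UT\cup A_0\cup\{1\}$, together with one element $rg^{-1}$ for each block, is a basis for $A$. Its size is at most $m/k+o(\beta)=(1+o(1))\beta/(1-4\eta)$. Since $\eta$ is arbitrary, the theorem follows. \qed
\end{proof}

\section{Universal Sets for Finite Groups}

Let $G$ be a group of order $n$. If $\log n<2^k$, Theorem~\ref{thm-random} already gives $u_k(G)\le72n^{1-1/k}$. For bounded $k$, the factor $k$ in Corollary~\ref{cor-tame} is harmless. The work is therefore in the range
\begin{equation}\label{eq-range}
k\ge k_0,\qquad \log n\ge2^k,
\end{equation}
where $k_0$ is a large absolute constant. There we write
\[ K=k^{k^2},\qquad \rho=n^{1/(25k)}. \]
In this range $k=O(\log\log n)$. So each of the finitely many quantities of the form $\exp(k^{O(1)}\sqrt{\log n})$ that occur below is less than $\rho$, once $k_0$ is large enough.

\subsection{Solvable Finite Groups}

We begin with the case that needs no classification.

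\begin{theorem}\label{thm-solvable}
There is an absolute constant $C$ such that $u_k(G)\le Cn^{1-1/k}$ for every solvable group $G$ of order $n$ and every $k\ge2$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm-cyclic}, solvable groups are $(6,1)$-tame, so we may assume \eqref{eq-range}. The derived length of $G$ is $O(\log\log n)$ \cite{Glasby}, and $K^{O(\log\log n)}<\rho$. Hence some term of the derived series has an abelian quotient of order at least $K$, and the first such term $L$ has index at most $\rho$.

Give the step $(G,L)$ to position $1$. Apply Theorem~\ref{thm-merge} to the $(6,1)$-tame group $L$ with $f=1$, $v=k-1$, $\sigma=n^{1/k}$ and $s_1=\sigma/[G:L]$. Theorem~\ref{thm-compose} gives a universal $k$-tuple for $G$ with at most two distinct entries, each of density $O(1/\sigma)$. Take their union. \qed
\end{proof}

\subsection{The General Case}

We need two more lemmas on simple groups. They are also proved in Section~\ref{sec-simple}.

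\begin{lemma}\label{lem-tame}
There is an absolute constant $\lambda\ge6$ such that every flexible simple group is $\lambda$-divisible and every simple group $S$ is $(\lambda,\wid(S))$-tame.
\end{lemma}

\begin{lemma}\label{lem-quotient}
Assume \eqref{eq-range}. Let $S$ be a nonabelian simple group with $\rho^{20}<|S|\le n$ and $\wid(S)\le\rho$. Then $S$ has a subgroup $S_2$ with $\wid(S_2)\le\rho$ and with an abelian quotient of order at least $K$, such that one of the following holds.
\begin{enumerate}
\item[(i)] $[S:S_2]\le\rho^2$.
\item[(ii)] $[S:S_2]\le|S|^{2/3}$, and there is a group $S_1$ between $S_2$ and $S$ with these properties. The step $(S,S_1)$ is linear with a parameter $d\le150k$ satisfying $[S:S_1]^{\log_2d}\le|S|$. The step $(S_1,S_2)$ is trivial or linear with parameter $1$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm-universal}
There is an absolute constant $C$ such that $u_k(G)\le Cn^{1-1/k}$ for every $k\ge2$ and every group $G$ of order $n$ with $\wid(G)\le n^{1/(25k)}$.
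\end{theorem}
\begin{proof}
By Lemma~\ref{lem-tame}, $G$ is $(\lambda,n^{1/(25k)})$-tame. Corollary~\ref{cor-tame} and Theorem~\ref{thm-random} allow us to assume \eqref{eq-range}. We first find a chain
\[ G=G_0\ge G_1\ge G_2\ge G_3=L,\qquad a_j=[G_{j-1}:G_j], \]
in which $a_1\le\rho^{21}$ and $L$ has an abelian quotient of order at least $K$. The second and third steps will be trivial or pullbacks of the steps in Lemma~\ref{lem-quotient}(ii).

Put $K'=\exp(k^7)$. By Theorem~\ref{thm-pyber}, a group of order at least $K'$ has an abelian subgroup of order at least $K$. In a chief series of $G$, let $N$ be the last term of index less than $K'$, and let $N'$ be the next term. Write $N/N'\cong S^r$ with $S$ simple.

\emph{Case 1}: $[G:N']\le\rho$. Let $G_1=L$ be the preimage of an abelian subgroup of $G/N'$ of order at least $K$.

In the remaining cases $[G:N']>\rho$, so $|N/N'|>\rho/K'\ge K'$.

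\emph{Case 2}: $S$ is abelian. Take $G_1=L=N$.

\emph{Case 3}: $S$ is nonabelian and $|S|\le\rho^{20}$. Some power of $S$ of order between $K'$ and $K'\rho^{20}$ is a quotient of $N$. Let $G_1=L$ be the preimage of an abelian subgroup of it of order at least $K$. Its index in $G$ is at most $K'^2\rho^{20}\le\rho^{21}$.

\emph{Case 4}: $S$ is nonabelian and $|S|>\rho^{20}$. Fix a surjection $N\to S$, and let $L$ be the preimage of the group $S_2$ of Lemma~\ref{lem-quotient}. In case (i) put $G_1=L$. In case (ii) put $G_1=N$ and let $G_2$ be the preimage of $S_1$.

Every nonabelian composition factor of $L$ is a composition factor of $G$ or of $S_2$. So $\wid(L)\le\rho$, and $L$ is $(\lambda,\rho)$-tame. Also $a_2a_3\le n^{2/3}$, which gives $|L|\ge n^{1/4}\ge K^2\rho^{3k}$.

We now distribute the three steps. Put $\sigma=n^{1/k}/3$. Then $\sigma\ge\max(a_1,K^2)$ and $\log n/\log\sigma\le9k/8$. Let $d_2=d$ be the parameter of the second step, with $d=1$ if that step is trivial, and put $d_1=d_3=1$. Put $c_1=0$ and $c_j=\lfloor\log a_j/\log(d_j\sigma)\rfloor$ for $j=2,3$. For $j=1,2,3$ define
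\[ e_j=\frac{a_j}{(d_j\sigma)^{c_j}}\in[1,d_j\sigma],\qquad s_j=\frac{d_j\sigma}{e_j}\ge1. \]
Since $c_2+c_3\le3k/4$, the number $v=k-3-c_2-c_3$ is at least $k/5$. From $a_2^{\log_2d}\le n$ we get $c_2\log_2d\le9k/8$, and so $d^{c_2+1}\le150k\cdot2^{9k/8}\le3^k$. Therefore
\[ \sigma^vs_1s_2s_3=\frac{\sigma^kd^{c_2+1}}{a_1a_2a_3}\le|L|. \]
Theorem~\ref{thm-merge} now gives a universal tuple $(Y_1,Y_2,Y_3,U,\dots,U)$ for $L$.

Give the first step to position $1$. For $j=2,3$, if step $j$ is nontrivial, use the sets of Theorem~\ref{thm-linear}: put $X(e_j)$ in position $j$ and $X(d_j\sigma)$ in $c_j$ positions reserved for this step. In $L$, put $Y_1,Y_2,Y_3$ in positions $1,2,3$ and $U$ in the remaining $v$ unreserved positions. Every entry not specified is the whole group of its step.

Theorem~\ref{thm-compose} combines these into a universal $k$-tuple for $G$ with at most six distinct entries. Position $j\le3$ has density at most $(6d_j/e_j)(4\lambda^2/s_j)=24\lambda^2/\sigma$. A reserved position has density at most $6/\sigma$, and the other positions have density at most $624\lambda^2/\sigma$. The union of the entries is $k$-universal and has density $O(n^{-1/k})$. \qed
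\end{proof}

The theorem applies for every $k$ when all composition factors are flexible, as they are in $\mathrm{Sym}(m)$, $\mathrm{GL}_m(q)$ and $\mathrm{Sp}_m(q)$. It also gives a bound for all groups.

\begin{corollary}\label{cor-all}
Let $G$ have order $n$. Let $q$ be the largest size of the field of definition of a rigid composition factor, or $q=2$ if there is none. Then $u_k(G)\le C(\log q)^{1/k}n^{1-1/k}$ for all $k\ge2$, where $C$ is absolute.
\end{corollary}
\begin{proof}
We may assume that some factor $S$ has $\wid(S)>n^{1/(25k)}$. If $S$ is exceptional, then $|S|\le q^{248}$, so $\log n\le6200k\log q$. Otherwise its natural module is $\F_Q^m$ with $Q\le q^2$. By \eqref{eq-orders} below, $Q^{m^2/6}\le n<Q^{25km}$. Hence $m<150k$ and $\log n\le7500k^2\log q$. In both cases Theorem~\ref{thm-random} gives the bound. \qed
\end{proof}

\section{Proofs of Lemmas~\ref{lem-borel}, \ref{lem-tame} and \ref{lem-quotient}}\label{sec-simple}

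\begin{theorem}[CFSG, see \cite{Wilson}]
A finite simple group is isomorphic to a cyclic group of prime order, an alternating group, a classical group (linear, symplectic, unitary or orthogonal), an exceptional group of Lie type, the Tits group, or one of $26$ sporadic groups.
\end{theorem}

We use the following standard facts \cite{Carter,KL,Wilson}. Let $S$ be a simple group of Lie type in characteristic $p$.

\begin{enumerate}
\item[(F1)] The normalizer $B$ of a Sylow $p$-subgroup is a Borel subgroup and is solvable. The group $S$ is a union of $|W|$ double cosets of $B$, where $W$ is the Weyl group of its $BN$-pair.

\item[(F2)] The order formulas give $|S|_p\ge|S|^{1/3}$, where $|S|_p$ is the $p$-part of $|S|$. If $S$ is classical with natural module $V=\F_Q^m$, they also give
\begin{equation}\label{eq-orders}
Q^{m^2/6}\le|S|\le Q^{m^2}.
\end{equation}
Here $m\ge3$ for unitary groups and $m\ge7$ for orthogonal groups.

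\item[(F3)] Let $S$ be classical, and let $\hat S$ be the corresponding group $\mathrm{SL}$, $\mathrm{Sp}$, $\mathrm{SU}$ or $\Omega$ on $V$. The stabilizer of a maximal flag of totally singular subspaces is a Borel subgroup. (In the linear case every subspace counts as totally singular.) Let $V_0$ be a totally singular subspace of dimension $j$, with $m-2j\ge10$ in the unitary and orthogonal cases. Its stabilizer in $\hat S$ induces at least $\mathrm{SL}(V_0)$ on it. Its pointwise stabilizer has a normal $p$-subgroup whose quotient is the group of the same kind in dimension $m-2j$, or $m-j$ in the linear case.
\end{enumerate}

Table~\ref{table-methods} shows how each family is handled in Lemma~\ref{lem-tame}.

\begin{table}
\centering
\begin{tabular}{|l|l|l|}
\hline
Simple group & Method & Conclusion\\ \hline
cyclic & nested arcs & $6$-divisible\\ \hline
alternating & point stabilizers, then random sets & $300$-divisible\\ \hline
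linear, symplectic & vector stabilizers & $864$-divisible\\ \hline
sporadic, Tits & bounded order & $|S|$-divisible\\ \hline
unitary, orthogonal & flag stabilizers, Borel subgroup & $(6,\wid(S))$-tame\\ \hline
exceptional & Borel subgroup & $(6,\wid(S))$-tame\\ \hline
\end{tabular}
\caption{The method used for each family of simple groups.}
\label{table-methods}
\end{table}

\subsection{Proof of Lemma~\ref{lem-borel}}

By (F1), $|S|\le|W||B|^2$. If $W$ has rank $r$, then $\log|W|=O(r\log(2r))$. The group $W$ has at least $r(r+1)/2$ reflections, so $|S|\ge|S|_p\ge2^{r(r+1)/2}$. Hence $|W|=|S|^{o(1)}$ as $|S|\to\infty$, and the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem-tame}}

Cyclic groups are covered by Theorem~\ref{thm-cyclic}, and every group $S$ is trivially $|S|$-divisible. This leaves three cases.

\emph{Alternating groups.} Let $S=A_m$. After discarding positions we have $t\ge1$ shares $s_i>100$. Put $r_i=s_i/100$, and increase $r_1$ so that $100^t\prod r_i=m!/2$. Start with $h=m$. While some $r_i\ge h$, give the step $(A_h,A_{h-1})$ to position $i$, divide $r_i$ by $h$, and decrease $h$ by one.

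When this stops, $a=h!/2$ satisfies $a=100^t\prod r_i<(100h)^t$. If $h\ge\max(100,4t)$, we would have $a\ge h^{h/2}\ge(100h)^t$. So $h<100t$, and
\[ t\log(2a)\le t\log2+t^2\log(10^4t)\le100^t. \]
Choose $X_i\subseteq A_h$ by including each element with probability $1/r_i$, all choices being independent. For fixed $w_1,\dots,w_t$, the events ``$gw_i\in X_i$ for all $i$'' are independent for different $g$. They all fail with probability at most $\exp(-100^t)$. Since $a/r_i\ge100^t$, Chernoff's bound gives $\Pr[|X_i|>3a/r_i]\le\exp(-100^t)$.

As $a^t+t<(2a)^t\le\exp(100^t)$, some choice is universal and has $\mu(X_i)\le3/r_i$ for all $i$. By Theorem~\ref{thm-compose}, $A_m$ is $300$-divisible.

\emph{Linear and symplectic groups.} Let $\hat S=\mathrm{SL}_m(q)$ or $\mathrm{Sp}_m(q)$, and let $d$ be the order of its centre. The stabilizer of a vector $x_1\ne0$ maps isomorphically onto a subgroup $S_1$ of $S$. The step $(S,S_1)$ is linear with parameter $d$ and has index $a=(q^m-1)/d$. We have
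\begin{equation}\label{eq-centre}
a^{\log_2d}\le|S|.
\end{equation}
In the symplectic case this holds because $d\le2$. In the linear case $|S_1|\ge q^{m(m-1)/2}$, so $|S|\ge a^{(m+1)/2}$, while $\log_2d\le\log_2m\le(m+1)/2$.

The group $S_1$ acts as $\mathrm{SL}_{m-1}(q)$ on $V/\langle x_1\rangle$, or as $\mathrm{Sp}_{m-2}(q)$ on $x_1^\perp/\langle x_1\rangle$. The kernel is a $p$-group. Taking vector stabilizers repeatedly, we reach a $p$-group by linear steps with parameter $1$, and then the identity by cyclic steps. So $S_1$ is $36$-divisible by Theorems~\ref{thm-compose}--\ref{thm-allocate}.

For $S$ itself we may assume that $s_1\ge\dots\ge s_t>4$ and $\prod s_i=|S|$. Put $\alpha=\log a/\log|S|$. If $\alpha t\le1$, then $s_1\ge a$. In this case give $(S,S_1)$ to position $1$ and use the divisibility of $S_1$.

Otherwise put $u=\lceil\alpha t\rceil\le2\alpha t$. Then $\prod_{i\le u}s_i\ge a$, and $d^u\le4^t$ by \eqref{eq-centre}. Put $s_i^*=ds_i/4$ for $i\le u$ and $s_i^*=s_i/4$ for $i>u$, so that $\prod s_i^*\le|S|$. Write $s_i^*=s_i's_i''$ with both factors at least $1$, where
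\[ s_i'=1\ \text{ for } i>u,\qquad \prod_{i\le u}s_i'=\min\Bigl(a,\prod_{i\le u}s_i^*\Bigr). \]
Then $\prod s_i''\le|S|/a$. This is clear if the minimum is $a$, and otherwise it follows from $\prod_{i>u}s_i\le|S|/a$.

Apply Theorem~\ref{thm-linear} to the shares $s_1',\dots,s_u'$, and the divisibility of $S_1$ to the shares $s_i''$. The resulting densities are at most $216d/s_i^*=864/s_i$ for $i\le u$, and at most $144/s_i$ for $i>u$.

\emph{Rigid groups.} Refine a Borel subgroup $B$ into cyclic steps and mark them. By (F2), the product of their indices is at least $|S|^{1/3}$. The single step $(S,B)$ has index at most $|S|$. If $S$ is classical, we may instead descend to $B$ by stabilizing the members of a maximal flag one at a time. Each member is spanned by the previous one and one more vector, so each of these steps has index at most $|V|$. Thus $S$ is $(6,\wid(S))$-tame. \qed

\subsection{Proof of Lemma~\ref{lem-quotient}}

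Since $k_0$ is large and $\wid(S)\le\rho<|S|$, the group $S$ is alternating or classical.

\emph{Alternating groups.} Let $S=A_m$ and $t=\lceil\log_2K\rceil$. From $\rho^{20}<m!/2\le n$ we get $2t+5\le m\le\log_2n$. Let $S_2$ consist of the even permutations in
\[ \langle(1\ 2),(3\ 4),\dots,(2t-1\ \,2t)\rangle\times\mathrm{Sym}(\{2t+1,\dots,m\}). \]
It maps onto $(\Z/2\Z)^t$ with kernel $A_{m-2t}$, and its index is at most $m^{2t}\le\rho$. So (i) holds.

\emph{Classical groups.} Let $V=\F_Q^m$ be the natural module and put $t=\lceil\log K/\log Q\rceil$. In each case below we check that there is a totally singular subspace $V_0$ with a basis $x_1,\dots,x_{t+1}$, and that (F3) applies to it. Define
\[ \hat S_2=\{g\in\hat S:\ x_ig=x_i\text{ for }i\le t,\ \ x_{t+1}g-x_{t+1}\in\langle x_1,\dots,x_t\rangle\}. \]
This group contains no nontrivial scalar, so it is isomorphic to its image $S_2$ in $S$. By (F3), the map $g\mapsto x_{t+1}g-x_{t+1}$ is a homomorphism onto an abelian group of order $Q^t\ge K$. Its kernel is the pointwise stabilizer of $V_0$. Hence $[S:S_2]\le|V|^{t+1}$, and $\wid(S_2)$ is at most $|V|$ in general and equals $1$ in the linear and symplectic cases.

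\emph{Case 1}: $|V|\le\rho$. By \eqref{eq-orders}, $m>20$. If $t=1$, then $m\ge2t+12$ and $[S:S_2]\le\rho^2$. If $t\ge2$, then $Q<K$, and \eqref{eq-orders} gives
\[ \frac{20\log\rho}{\log K}\le m^2\le6\log_2n. \]
By \eqref{eq-range} we again have $m\ge2t+12$, and $[S:S_2]\le Q^{(t+1)m}\le K^{3m}\le\rho$. The inequality $m\ge2t+12$ ensures that $V_0$ exists and that (F3) applies. So (i) holds.

\emph{Case 2}: $|V|>\rho$. Since $\wid(S)\le\rho$, we may take $S$ to be linear, or symplectic with $m\ge4$. From $Q^{m^2/6}\le n<Q^{25km}$ we get $m<150k$ and $\log Q>\log n/(3750k^2)\ge\log K$. Thus $t=1$, and $V_0$ exists.

Let $S_1$ be the image of the stabilizer of $x_1$. The step $(S,S_1)$ is linear with parameter $d\le m<150k$, and it satisfies \eqref{eq-centre}. The group $S_2$ is the stabilizer in $S_1$ of the vector $x_2+\langle x_1\rangle$ of $V/\langle x_1\rangle$ or $x_1^\perp/\langle x_1\rangle$. So $(S_1,S_2)$ is trivial if $m=2$ and is linear with parameter $1$ otherwise. Both indices are prime to $p$, and (F2) gives $[S:S_2]\le|S|^{2/3}$. So (ii) holds. \qed

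\end{document}
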